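\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tW}{\overline{\mathbf{W}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{T}}}

\title{Wasserstein bounds of optimal order for functions of sums of independent random vectors}
\author{Claude}
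\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bW$ be a standardised sum of $n$ independent random vectors whose first $p$ moments match those of a standard normal vector $\bZ$. For even $p$ and even $g:\R^d\to\R$, Gaunt bounded the distance between $g(\bW)$ and $g(\bZ)$ by $O(n^{-p/2})$, using test functions with $p+2$ bounded derivatives. We show that $p$ derivatives suffice in general, and that $p/2$ suffice if the Hessian of $g$ has large enough rank. Both numbers are optimal. In particular, we obtain the rate $n^{-1}$ in the Wasserstein distance itself for smooth even functions whose Hessian has rank at least $12$ in a quantitative sense. No Cram\'er condition is imposed, and the summands need not be identically distributed or have independent components. For quadratic $g$ we find the optimal rate for every rank and every number of derivatives. In the Wasserstein distance it is $n^{-1/2}$, $n^{-3/4}$, $n^{-1}\sqrt{\log n}$ and $n^{-1}$ for ranks $1$, $2$, $3$ and at least $4$. Functions that are not even are also covered. Examples include Pearson's statistic, sums of Hermite polynomials and the $D_2^*$ statistic for binary sequences.
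\end{abstract}

\section{Introduction}

\subsection{Fast rates for functions of asymptotically normal vectors}

For an integer $s\ge1$, let $\mathcal H_s$ consist of the functions $h:\R\to\R$ such that $h^{(s-1)}$ is Lipschitz and $\|h^{(k)}\|_\infty\le1$ for $1\le k\le s$. Put
\[
d_s(X,Y)=\sup_{h\in\mathcal H_s}|\E h(X)-\E h(Y)|.
\]
Then $d_1=d_{\mathrm W}$ is the Wasserstein distance, and the metrics become weaker as $s$ increases.

Gaunt \cite[Theorems 3.2--3.5]{gaunt} used Stein's method to bound $d_s(g(\bW),g(\bZ))$. In his setting the derivatives of $g$ grow polynomially, and the components of $\bW$ are independent standardised sums of at least $n$ independent variables, each sharing its first $p\ge2$ moments with $N(0,1)$. He obtained the rate $n^{-(p-1)/2}$ with $s=p$. For even $p$ and even $g$ he obtained the rate $n^{-p/2}$ with $s=p+2$. When $d=1$, the values $s=p-1$ and $s=p$ suffice. Gaunt and Sutcliffe \cite{gs1} reduced the constants and the moment assumptions. Related bounds for Pearson's statistic and the delta method are given in \cite{gpr,gs2}.

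These powers of $n$ are optimal \cite{gaunt}, so the remaining question is how strong a metric they hold in. All the above bounds that beat $n^{-1/2}$ need $s\ge2$. The same is true of bounds derived from the asymptotic expansions for smooth functions of G\"otze and Hipp \cite{gh} and Barbour \cite{barbour}.

\subsection{Less regular test functions and lattice point problems}

The obstacle to a fast Wasserstein rate is that $\bW$ may lie in a lattice of mesh $n^{-1/2}$. Curvature of $g$ can overcome this, as is well known for quadratic forms of i.i.d.\ sums in the Kolmogorov distance. Esseen \cite{esseen} proved the rate $n^{-d/(d+1)}$ for $g(w)=|w|^2$. For non-degenerate forms, the rate $n^{-1}$ was proved by Bentkus and G\"otze \cite{bg} for $d\ge9$ and by G\"otze and Zaitsev \cite{gz} for $d\ge5$. See \cite{bgu} for non-uniform bounds and \cite{nssu} for recent work on balls. As explained in \cite{gz}, the Kolmogorov rate $n^{-1}$ fails for $d=4$, and finding the exact rate for $d=2$ would solve the circle problem.

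The Wasserstein distance is the $L^1$ distance between distribution functions. Its arithmetic counterpart is therefore the mean lattice point discrepancy, for which see Iosevich, Sawyer and Seeger \cite{iss} and the work of Walfisz, Jarn\'ik and M\"uller discussed there. Our Wasserstein rates for quadratic $g$ correspond to the classical mean square estimates for balls. That theory concerns one lattice and the dilates of one body. Here the summands have arbitrary laws, and the level sets of $g$ need not be dilates of each other.

Our proofs are Fourier analytic. They use G\"otze's symmetrisation \cite{gotze}, which is a form of Weyl differencing. They also adapt two ideas from \cite{bg}: reduction to random lattices, and integration by means of a multiplicative inequality. The main new step is to run these arguments on small cells, where $g$ is nearly quadratic, while keeping the constraint imposed by $\nabla g$. This leads to a lattice point problem in a thin slab, which we solve in Lemma \ref{slab}.

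\subsection{Summary of results}

Let $n^{-\alpha}$ denote Gaunt's rate, so that $\alpha=(p-1)/2$ in general and $\alpha=p/2$ when $p$ and $g$ are even. For independent random vectors with suitably bounded moments, we prove that $d_s(g(\bW),g(\bZ))=O(n^{-\alpha}+\delta_n)$, with $\delta_n$ as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Function $g$ & $\delta_n$ & \\
\hline
no rank condition & $n^{-s/2}$ & Theorem \ref{general}\\
smooth, Hessian of rank at least $6s+6$ & $n^{-s}$ & Theorem \ref{curved}\\
quadratic, rank $m\le 2s$ & $n^{-(2s+m-1)/4}$ & Theorem \ref{quadratic}\\
quadratic, rank $m=2s+1$ & $n^{-s}\sqrt{\log n}$ & Theorem \ref{quadratic}\\
quadratic, rank $m\ge 2s+2$ & $n^{-s}$ & Theorem \ref{quadratic}\\
\hline
\end{tabular}
\end{center}
Proposition \ref{lower} shows that none of these values of $\delta_n$ can be improved. The first row is in essence a consequence of the theory of \cite{gh}, and we include it for comparison. The other rows are the contribution of this paper. We know of no earlier Wasserstein bound of order $n^{-1}$ for a general class of non-quadratic $g$ and possibly discrete summands.

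There are two limitations. Our constants, unlike those of \cite{gaunt,gs1}, are not explicit. Also, we do not determine the least rank that can replace $6s+6$; we show only that it is at least $2s+2$.

Section \ref{seclat} contains the lattice point estimates. Section \ref{secdist} contains the approximation theorems, their optimality and some examples. We write $\br x=1+|x|$, and $\tn x$ for the distance from $x$ to the nearest integer vector. Matrix norms are operator norms. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Positive constants $c,C$ may change from line to line.

\section{Bounds for lattice point counts}\label{seclat}

\subsection{Preliminary results}

For $\cC\subset\R^r$, let $\#\cC$ be the number of integer points in $\cC$. For $L\ge1$, $0<\rho\le1$, an $r\times r$ matrix $M$ and $v\in\R^r$, define
\[
\cN_{L,\rho}(M,v)=\#\{(k,j)\in\R^r\times\R^r:\ |k|\le L,\ |v\cdot k|\le\rho L,\ |Mk-j|\le 1/L\}.
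\]
In this section constants depend only on the dimensions, unless we say otherwise.

\begin{lemma}\label{geom}
Let $\cC\subset\R^r$ be a convex body symmetric about the origin.
\begin{enumerate}
\item[(i)] For $\lambda\ge1$, each translate of $\lambda\cC$ contains $O(\lambda^r\#\cC)$ integer points. Also $\operatorname{vol}\cC\lesssim\#\cC$.
\item[(ii)] If $0\le\alpha\le1$ and $\theta_0^{1-\alpha}\theta_1^\alpha=1$, then $\#\cC\lesssim(\#\theta_0\cC)^{1-\alpha}(\#\theta_1\cC)^\alpha$.
\item[(iii)] Let $M_0$ be an $m\times m$ submatrix of $M$, and let $v_0$ consist of the entries of $v$ indexed by the columns of $M_0$. Then $\cN_{L,\rho}(M,v)\lesssim L^{r-m}\cN_{L,\rho}(M_0,v_0)$. If the $m$-th largest singular value of $M$ is at least $\sigma$, then some such $M_0$ has $\|M_0^{-1}\|\lesssim\|M\|^{m-1}\sigma^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cover the translate by $O(\lambda^r)$ translates of $\cC/2$, and take differences of integer points within each. Averaging over translates of $\cC$ gives the volume bound.

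(ii) Let $\lambda_1,\dots,\lambda_r$ be the successive minima of $\cC$. Then $\#\theta\cC\asymp\prod_i\max(1,\theta/\lambda_i)$. The upper bound follows from Henk's inequality $\#\cC\le2^{r-1}\prod_i\lfloor2/\lambda_i+1\rfloor$ \cite{henk}. For the lower bound, take the integer combinations $\sum a_ie_i$ with $|a_i|\le\theta/(r\lambda_i)$, where the $e_i$ are independent vectors attaining the minima. The logarithm of the product is a convex function of $\log\theta$.

(iii) Fix the other $r-m$ entries of $k$, and discard the conditions given by the other rows. Each $k$ admits $O(1)$ vectors $j$, so (i) gives the first claim. By the Cauchy--Binet formula some $M_0$ has $|\det M_0|\gtrsim\sigma^m$, which gives the second.
\end{proof}

\subsection{Counting in a ball}

The next lemma is used for quadratic $g$. Its proof passes back and forth between $A$ and $A^{-1}$, in the spirit of the bootstrap between a convex body and its polar in \cite{iss}.

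\begin{lemma}\label{ball}
Let $m\ge2$, $\mu=\max(m,5/2)$ and $N\ge2$. Let $A$ be an $m\times m$ matrix with $\|A\|,\|A^{-1}\|\le\Gamma$, and put $f(\tau)=\cN_{N,1}(\tau A,0)$. With constants depending on $m$ and $\Gamma$,
\begin{enumerate}
\item[(i)] $f(\tau)\lesssim N^m\br{N^2\tau}^{-m}$ for $|\tau|\le1/N$;
\item[(ii)] $\int_{J/N}^{2J/N}f(\tau)\dd\tau\lesssim J^{\mu-1}/N$ for $1\le J\le N$;
\item[(iii)] $\int_If(\tau)\dd\tau\lesssim N^{\mu-2}$ for every interval $I$ of length one.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are $O(1)$ possible $j$. For each, $k$ lies in a ball of radius $O(N/\br{N^2\tau})$, and $N/\br{N^2\tau}\ge1/2$.

(ii) For $j\in\Z^m\setminus\{0\}$, let $R_A(j)$ count the $k\in\Z^m$ with $|k|\le|j|$ that lie within $1/(4|j|)$ of the line $\R Aj$. Cutting a tube into short pieces and using Lemma \ref{geom}(i), we get, for $Y\ge|j|$,
\begin{equation}\label{tube}
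\#\{k:\ |k|\le CY,\ \operatorname{dist}(k,\R Aj)\le C/|j|\}\lesssim (Y/|j|)R_A(j).
\end{equation}
We claim that
\begin{equation}\label{descent}
S(X):=\sup_A\sum_{0<|j|\le X}R_A(j)\le C_*X^\mu,
\end{equation}
where the supremum is over the matrices allowed in the lemma.

Two points counted by $R_A(j)$ satisfy $|k\wedge k'|\le\frac12+\frac1{16}<1$, so they are parallel. Hence either $R_A(j)=1$, or $R_A(j)\le3X/|k_0|$, where $k_0$ is a shortest non-zero point counted. In the latter case the sine of the angle between $k_0$ and $Aj$ is at most $1/(|j||k_0|)$. Therefore $j$ lies within $C/|k_0|$ of $\R A^{-1}k_0$. By \eqref{tube}, each $k_0$ arises from $O(XR_{A^{-1}}(k_0)/|k_0|)$ vectors $j$. For $0<\delta<1/2$ we obtain
\[
S(X)\le C\delta^{-1}X^m+CX^2\sup_A\sum_{0<|k|\le\delta X}|k|^{-2}R_{A^{-1}}(k).
\]
If \eqref{descent} holds for arguments up to $\delta X$, then partial summation bounds the right-hand side by $(C\delta^{-1}+CC_*\delta^{\mu-2})X^\mu$ for $X\ge1$. Since $\mu>2$, this is at most $C_*X^\mu$ once $\delta$ is small and $C_*$ is large. As $S(X)=0$ for $X<1$, induction proves \eqref{descent}.

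Now let $J/N\le\tau\le2J/N$. There are $O(1)$ pairs $(k,0)$ counted by $f(\tau)$, and they contribute $O(J/N)$ to the integral. A pair with $j\ne0$ can be counted only if
\[
|j|\lesssim J,\qquad |k|\asymp N|j|/J,\qquad \operatorname{dist}(k,\R A^{-1}j)\lesssim1/J\lesssim1/|j|.
\]
It is then counted for a set of $\tau$ of measure $O(1/(N|k|))=O(J/(N^2|j|))$. By \eqref{tube} and \eqref{descent}, these pairs contribute at most
\[
\frac CN\sum_{0<|j|\le CJ}\frac{R_{A^{-1}}(j)}{|j|}\lesssim\frac{J^{\mu-1}}N.
\]

(iii) For each $k$, a translate of $\{\tau\in I:\tn{\tau Ak}\le1/N\}$ is contained in $\{|\tau|\le1:\tn{\tau Ak}\le2/N\}$. Lemma \ref{geom}(i) gives $\int_If\lesssim\int_{-1}^1f$. Since $f$ is even, (i) and (ii) finish the proof.
\end{proof}

\subsection{Counting in a thin slab}

For general $g$ we need an estimate that is uniform in the Hessian and depends on the gradient only through a factor that can be averaged.

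\begin{lemma}\label{slab}
Let $m\ge10$, $K\ge1$, $0<\rho\le1$ and $L=(K/\rho)^{1/2}$. Let $A$ be an $m\times m$ matrix with $\|A\|,\|A^{-1}\|\le\Gamma$. For $v\in\R^m$ put
\[
F(v)=\#\{k\in\R^m:\ |k|\le\rho^{-1/m},\ |v\cdot k|\le\rho^{1-1/m}\}.
\]
Then
\[
\frac1{\rho L^{m-2}}\int_{1/(30K)}^{1/K}\cN_{L,\rho}(\tau A,v)\dd\tau\lesssim\Gamma^CF(v)\big(K^{-(m-7)/2}+\rho^{m-4}\big).
\]
\end{lemma}

\begin{proof}
In this proof, implied constants may include a factor $\Gamma^{C}$, with $C=C(m)$. Let
\[
\cB=\{k:|k|\le L,\ |v\cdot k|\le\rho L\},\qquad \cC_\tau=\{(k,j):k\in\cB,\ |\tau Ak-j|\le1/L\}.
\]
Put $\theta_0=\rho^{-1/m}/L$, $b=\rho L^mF(v)$ and $\delta(\tau)=\#\cC_\tau/b$. We must bound $L^2\int\delta$. Since $\rho L^m=KL^{m-2}$, we have $\theta_0\le L^{-(m-2)/m}$ and $b\ge L^{m-2}$. Also $\#\theta_0\cB=F(v)=\theta_0^mb$. Lemma \ref{geom}(i) therefore gives
\begin{equation}\label{Bcount}
\#\theta\cB\lesssim\theta^mb\quad(\theta\ge\theta_0),\qquad\operatorname{vol}\cB\lesssim b,\qquad\delta(\tau)\lesssim1.
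\end{equation}

\emph{Step 1: a multiplicative inequality.} We show that
\begin{equation}\label{mult}
\delta(\tau)\delta(\tau')\lesssim\delta(\tau-\tau').
\end{equation}
Consider pairs of integer points $(k,j)\in\cC_\tau$, $(k',j')\in\cC_{\tau'}$. The difference $k-k'$ takes $O(b)$ values, so some value $k_*$ is taken by at least $cb\,\delta(\tau)\delta(\tau')$ pairs. For these pairs,
\[
(\tau-\tau')Ak-(j-j')=(\tau Ak-j)-(\tau'Ak'-j')-\tau'Ak_*.
\]
Thus $(k,j-j')$ lies in a fixed translate of $2\cC_{\tau-\tau'}$. Since $k$ determines the pair up to $O(1)$ choices, \eqref{mult} follows from Lemma \ref{geom}(i).

\emph{Step 2: a pointwise bound.} With $a=(m-3)/2$, we show that
\begin{equation}\label{point}
\delta(\tau)\lesssim\tau^a+(\tau L^2)^{-2a},\qquad0<\tau\le1.
\end{equation}
First let $\tau\le1/L$, and put $u=1/(\tau L^2)\ge1/L$. By \eqref{Bcount} we may assume $u\le1$. Then $\theta:=\max(u,\theta_0)\le u^{(m-2)/m}$. There are $O(1)$ possible $j$, and for each of them $k$ lies in the intersection of $\cB$ with a ball of radius $\Gamma uL$. Slicing according to the value of $v\cdot k$ covers this set by $O(1/\theta)$ translates of $2\Gamma\theta\cB$. By \eqref{Bcount}, $\delta(\tau)\lesssim\theta^{m-1}\le u^{m-3}$.

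Next let $1/L<\tau\le1$, and put $\theta_1=\tau L\in(1,L]$. Points of $\theta_1\cC_\tau$ satisfy $|\tau Ak-j|\le\tau$, so each $j$ admits $O(1)$ integer vectors $k$. Moreover $j$ is within distance one of the convex body $\tau\theta_1A\cB$, which has diameter $O(\theta_1^2)$. Steiner's formula gives
\[
\#\theta_1\cC_\tau\lesssim(\tau\theta_1)^m\operatorname{vol}\cB+\theta_1^{2m-2}\lesssim\tau^{m-2}\theta_1^mb.
\]
On the other hand $\#\theta_0\cC_\tau\lesssim\theta_0^mb$. Lemma \ref{geom}(ii) now yields $\delta(\tau)\lesssim\tau^{(m-2)\alpha}$, where
\[
\alpha=\frac{\log(1/\theta_0)}{\log\theta_1+\log(1/\theta_0)}\ge\frac{m-2}{2m-2}.
\]
As $(m-2)^2\ge(m-1)(m-3)$, this proves \eqref{point}.

\emph{Step 3: integration.} On $I=[1/(30K),1/K]$, \eqref{point} gives $\delta\lesssim K^{-a}+\rho^{2a}$. If $\rho^2\ge1/K$, then $L^2\int_I\delta\lesssim\rho^{2a-1}=\rho^{m-4}$, as required.

Otherwise $\delta\le\lambda_0$ on $I$, with $\lambda_0\lesssim K^{-a}$. By \eqref{mult} and \eqref{point}, two points of $\{\tau\in I:\delta(\tau)>\lambda\}$ are at distance either $\lesssim L^{-2}\lambda^{-1/a}$ or $\gtrsim\lambda^{2/a}$. This set therefore has measure $\lesssim L^{-2}\lambda^{-1/a}(1+K^{-1}\lambda^{-2/a})$. Since $a>3$,
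\[
L^2\int_I\delta(\tau)\dd\tau\lesssim\int_0^{\lambda_0}\big(\lambda^{-1/a}+K^{-1}\lambda^{-3/a}\big)\dd\lambda\lesssim K^{2-a}=K^{-(m-7)/2}.\qedhere
\]
\end{proof}

\section{Bounds for the distance between the laws of $g(\bW)$ and $g(\bZ)$}\label{secdist}

The following assumption is in force from now on.

\begin{assumption}\label{ass}
The vectors $\xi_1,\dots,\xi_n$ in $\R^d$ are independent and centred. The mixed moments of $\bW=\sum_i\xi_i$ of order at most $p$, where $p\ge2$, equal those of $\bZ\sim N(0,I_d)$. The function $g$ satisfies $|g(w)|\le C\br w^\gamma$, where $\gamma\ge0$. Either $q=p+1$, or else $q=p+2$ and both $p$ and $g$ are even. Finally,
\[
\ell:=\sum_{i=1}^n\E\big(|\xi_i|^q+|\xi_i|^{\max(q,\gamma)}\big)\le1.
\]
\end{assumption}

We put $\varepsilon=\ell^{1/(q-2)}$ and $N=1/\varepsilon$. If $\xi_i=X_i/\sqrt n$ and the $X_i$ have uniformly bounded moments of order $\max(q,\gamma)$, then $\varepsilon\asymp n^{-1/2}$ and $\varepsilon^{q-2}$ is Gaunt's rate. His setting is recovered by taking as summands the vectors $n_j^{-1/2}X_{ij}e_j$, where $e_j$ is the $j$-th coordinate vector. A general covariance matrix can be absorbed into $g$.

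Constants may now depend on $d,p,s,\gamma$ and $g$, but not on $n$ or on the laws of the $\xi_i$. Rosenthal's inequality gives $d_s(g(\bW),g(\bZ))\lesssim1$, so in the lemmas and proofs we may and do assume that $\varepsilon$ is small.

\subsection{Preliminary lemmas}

Let $\bar\xi_i=\xi_i\mathbf 1(|\xi_i|\le1)$ and $\tW=\sum_i\bar\xi_i$. Let $\tilde\xi_i$ be the difference of two independent copies of $\bar\xi_i$. The moments of $\xi_i$ and $\bar\xi_i$ of order at most $q$ are bounded and differ by $O(\E|\xi_i|^q)$, so the same holds for their cumulants. By Rosenthal's inequality, every partial sum of the $\bar\xi_i$ has bounded moments of each fixed order. By H\"older's inequality,
\begin{equation}\label{holder}
\sum_i\E|\xi_i|^j\lesssim\varepsilon^{j-2},\qquad2\le j\le q.
\end{equation}

The first two lemmas reduce estimates for arbitrary summands to lattice point counts.

\begin{lemma}\label{blocks}
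Fix $r\ge1$. The indices can be partitioned into $r$ sets, each having the following property. For such a set $I$ there is a random $d\times d$ matrix $B$, with $\|B\|,\|B^{-1}\|\le C$, such that for all $\zeta\in\R^d$,
\begin{equation}\label{cosine}
\sum_{i\in I}\E(1-\cos\zeta\cdot\tilde\xi_i)\ge cN^2\,\E\tn{B^T\zeta/(2\pi N)}^2.
\end{equation}
Consequently the sum $U=\sum_{i\in I}\bar\xi_i$, which we call a block, satisfies
\begin{equation}\label{major}
|\E\e^{\ii\zeta\cdot U}|\le\E\exp\big(-cN^2\tn{B^T\zeta/(2\pi N)}^2\big).
\end{equation}
The constants may depend on $r$.
\end{lemma}

\begin{proof}
Assign the indices to the $r$ sets independently and uniformly. For each set, the mean squared Hilbert--Schmidt distance of $\sum_{i\in I}\operatorname{Cov}\xi_i$ from $I_d/r$ is at most $\sum_i(\E|\xi_i|^2)^2\le d\ell^{2/q}$. Hence for some partition all these matrices are at least $I_d/(2r)$.

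Let $\Pi$ be the sum of the laws of the $\tilde\xi_i$, $i\in I$. Then $\int zz^T\dd\Pi\asymp I_d$, and $\int|z|^3\dd\Pi\lesssim\varepsilon$ by \eqref{holder}. For a large constant $C_1$, the first relation persists when $\Pi$ is restricted to $0<|z|\le C_1\varepsilon$. On this set put $a=\lfloor C_1\varepsilon/|z|\rfloor$, and let $\nu$ be the image of $(Na)^{-2}\Pi$ under $z\mapsto u=Naz$. Then $C_1/2\le|u|\le C_1$ and $\int uu^T\dd\nu\asymp I_d$, so $\nu$ has mass $\asymp1$. Since $1-\cos ax\le a^2(1-\cos x)$ for integers $a$, the left-hand side of \eqref{cosine} is at least
\[
N^2\int\big(1-\cos(\zeta\cdot u/N)\big)\,\nu(\mathrm du).
\]
Draw $u_1,\dots,u_d$ independently from the normalisation of $\nu$. The determinant of $(u_1,\dots,u_d)$ is bounded, and its mean square is $d!\det\E u_1u_1^T\ge c$. So its modulus is at least $c$ with probability at least $c$. Let $B$ be this matrix conditioned on that event. The inequality $1-\cos2\pi x\ge8\tn x^2$ gives \eqref{cosine}.

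Finally, $|\E\e^{\ii\zeta\cdot\bar\xi_i}|^2\le\exp(-\E(1-\cos\zeta\cdot\tilde\xi_i))$, and Jensen's inequality gives \eqref{major}.
\end{proof}

\begin{lemma}\label{transfer}
Let $U$ be a block with matrix $B$, let $U'$ be an independent copy, and put $\tilde U=U-U'$. Let $1/N\le\rho\le1$ and $L=\rho N$. For $x\in\R^d$ and a smooth function $\chi$ supported in $[-1,1]^d$, write $\chi_x(w)=\chi((w-x)/\rho)$. Then
\begin{equation}\label{local}
|\E\chi_x(U)\e^{\ii\zeta\cdot U}|\lesssim\|\chi\|_{C^{5d}}\,\rho^d\,\E\br{L\tn{B^T\zeta/(2\pi N)}}^{-3d}.
\end{equation}
For fixed $\chi\ge0$, uniformly in $v\in\R^d$ and in $d\times d$ matrices $M$,
\begin{equation}\label{tolattice}
\E\Big[\chi_x(U)\chi_x(U')\mathbf 1(|v\cdot\tilde U|\le\rho^2)\br{L\tn{NM\tilde U}}^{-3d}\Big]\lesssim\frac{\rho^{2d}}{L^d}\,\E\,\cN_{L,\rho}(MB,B^Tv).
\end{equation}
Both bounds also hold with $\rho=1$ and $\chi\equiv1$.
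\end{lemma}

\begin{proof}
Let $\Lambda=2\pi NB^{-T}\Z^d$. By Fourier inversion and \eqref{major}, the left-hand side of \eqref{local} is at most a constant times
\[
\|\chi\|_{C^{5d}}\rho^d\,\E\sum_{\lambda\in\Lambda}\int\br{\rho y}^{-5d}\e^{-c|\zeta+y-\lambda|^2}\dd y\lesssim\|\chi\|_{C^{5d}}\rho^d\,\E\sum_{\lambda\in\Lambda}\br{\rho(\zeta-\lambda)}^{-5d}.
\]
The points of $\rho\Lambda$ are $c$-separated, so \eqref{local} follows. For $\rho=1$ and $\chi\equiv1$ it is immediate from \eqref{major}.

The function $\Omega_1(y)=(1-|y|)_+^2$ has Fourier transform $4t^{-2}(1-t^{-1}\sin t)\asymp\br t^{-2}$. With $\Omega(y)=\prod_{i=1}^d\Omega_1(y_i)$, Poisson summation therefore gives
\[
\br{L\tn\theta}^{-2d}\lesssim L^{-d}\sum_{k\in\Z^d}\Omega(k/L)\e^{2\pi\ii k\cdot\theta}.
\]
Suppose that $G(u)=\int\e^{\ii\zeta\cdot u}\mu(\mathrm d\zeta)$ for a finite positive measure $\mu$. By \eqref{local} and the last display,
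\[
\E[\chi_x(U)\chi_x(U')G(\tilde U)]=\int|\E\chi_x(U)\e^{\ii\zeta\cdot U}|^2\mu(\mathrm d\zeta)\lesssim\frac{\rho^{2d}}{L^d}\,\E\sum_k\Omega(k/L)G(Bk/N).
\]
We apply this, for $\lambda=1,2,4,\dots$, to the non-negative and positive definite functions
\[
G_\lambda(u)=\Omega_1\Big(\frac{v\cdot u}{2\rho^2}\Big)\sum_{j\in\Z^d}\Omega\Big(\frac{L(NMu-j)}{2\lambda}\Big).
\]
Lemma \ref{geom}(i) bounds the resulting sum over $k$ by $C\lambda^{2d}\cN_{L,\rho}(MB,B^Tv)$. Since
$\mathbf 1(|v\cdot u|\le\rho^2)\br{L\tn{NMu}}^{-3d}\lesssim\sum_\lambda\lambda^{-3d}G_\lambda(u)$,
we obtain \eqref{tolattice}.
\end{proof}

The next lemma is a smoothed Edgeworth expansion of a standard kind; compare \cite{gh}. It is the only step in the upper bounds that uses evenness or matching moments beyond the second.

\begin{lemma}\label{edgeworth}
There is a fixed real Schwartz function $\kappa$ on $\R^d$, with $\hat\kappa=1$ near the origin, for which the following holds. Put
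\[
\Delta(H)=\int\kappa(z)\,\E\big[H(\tW)-H(\tW+\varepsilon z)\big]\dd z.
\]
Let $H$ be measurable with $|H(w)|\le\br w^\gamma$, and let $H$ be even if $q=p+2$. Then
\[
|\E H(\bW)-\E H(\bZ)-\Delta(H)|\lesssim\varepsilon^{q-2}.
\]
\end{lemma}

\begin{proof}
By independence and Rosenthal's inequality,
\[
|\E H(\bW)-\E H(\tW)|\lesssim\sum_i\E\br{\xi_i}^\gamma\mathbf 1(|\xi_i|>1)\lesssim\ell.
\]
The functions $\varphi_i(\zeta)=\E\e^{\ii\zeta\cdot\bar\xi_i}$ and $\varphi=\prod_i\varphi_i$ are entire. Let $|\operatorname{Im}\zeta|\le1$ and $|\zeta|\le R:=\ell^{-1/(4q)}$. Then $|\varphi_i(\zeta)-1|\lesssim R\ell^{1/q}$ is small. Hence the $q$-th derivative of $u\mapsto\log\varphi_i(u\zeta)$ on $[0,1]$ is $O(|\zeta|^q\E|\xi_i|^q)$. Taylor's formula and the matching moments give
\[
\log\varphi(\zeta)=-\tfrac12\zeta\cdot\zeta+P(\zeta)+O(\ell\br\zeta^q).
\]
Here $P=0$ if $q=p+1$. Otherwise $P$ is the odd polynomial formed from the cumulants of $\bW$ of order $q-1$. By \eqref{holder} its coefficients are $O(\varepsilon^{q-3})=O(\ell^{1/2})$, because $q\ge4$. In both cases,
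\begin{equation}\label{expand}
\varphi(\zeta)=\e^{-\zeta\cdot\zeta/2}\big(1+P(\zeta)+O(\ell\br\zeta^{2q})\big).
\end{equation}

For real $x,y$ with $|y|\le1$, the bound $|\bar\xi_i|\le1$ gives
\[
|\varphi_i(x+\ii y)|^2\le\varphi_i(\ii y)^2\big(1-\e^{-4}\E(1-\cos x\cdot\tilde\xi_i)\big).
\]
By \eqref{expand}, and \eqref{cosine} with $r=1$, it follows that $|\varphi(x+\ii y)|\lesssim\e^{-c|x|^2}$ for $|x|\le c_1N$. Choose $\hat\kappa$ supported in $|\zeta|\le c_1/2$. Apply Cauchy's estimates to \eqref{expand} for $|\zeta|\le R/2$, and to the last bound for $|\zeta|>R/2$. They show that each fixed derivative of
\[
\varphi(\zeta)\hat\kappa(\varepsilon\zeta)-\e^{-|\zeta|^2/2}(1+P(\zeta)),\qquad\zeta\in\R^d,
\]
is $O(\ell\e^{-c|\zeta|^2})$. Its inverse Fourier transform is therefore $O(\ell\br w^{-\gamma-d-1})$. Now integrate against $H$. The term containing $P$ has an odd inverse transform, so it contributes zero.
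\end{proof}

All moments of $\kappa$ of positive order vanish. So if $H\in C^D$ has derivatives of polynomial growth, Taylor's formula gives
\begin{equation}\label{taylor}
\Delta(H)=-\varepsilon^D\int\kappa(z)\int_0^1\frac{(1-u)^{D-1}}{(D-1)!}\,\E\big[(z\cdot\nabla)^DH(\tW+u\varepsilon z)\big]\dd u\dd z.
\end{equation}

We come to the key estimate, which treats test functions of frequency up to $N^2$. Let $\sigma_m(w)$ be the $m$-th largest singular value of the Hessian $\nabla^2g(w)$, where $m\le d$. We write $g\in\mathcal R(m,\beta)$ if $g$ is infinitely differentiable, each derivative of $g$ has polynomial growth, and
\[
\int_{\R^d}\sigma_m(w)^{-\beta}\br w^{-r}\dd w<\infty\quad\text{for some }r.
\]
The integral condition holds for every $\beta>0$ if $\sigma_m(w)\ge c\br w^{-C}$. It also allows the rank to drop on sufficiently thin sets.

\begin{lemma}\label{key}
For each $s\ge1$ there are $\beta_s>0$ and $\eta_s\in(0,1)$, depending only on $s$, with the following property. Let $g\in\mathcal R(6s+6,\beta_s)$, $N^{1-\eta_s}\le T\le N^2$ and $K=N^2/T$. If $\|h\|_\infty\le1$ and $\hat h$ is supported in $T/2\le|t|\le2T$, then
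\[
\sup_{|z|\le1}|\E h(g(\tW+z))|\lesssim K^{-s-1/8}.
\]
\end{lemma}

\begin{proof}
Put $m=6s+6$, $\rho=T^{-1/3}$ and $L=\rho N$, so that $L^2=K/\rho$. Choose $\eta_s$ so small that $T^{2s+2/3}\ge K^{2s+1/2}$ in the stated range. Then
\begin{equation}\label{param}
\rho\le K^{-1/4},\qquad K^{-(m-7)/2}+\rho^{m-4}\le2K^{-2s-1/2}.
\end{equation}
Let $\sigma=K^{-\nu}$. We shall choose $\nu\in(0,1/4]$ and $\beta=\beta_s$ in terms of $s$ alone, and afterwards a small $\eta>0$. Write $X\lessapprox Y$ if $X\le C_\eta K^{C\eta}Y$ with $C$ independent of $\eta$. The letter $C_s\ge1$ denotes constants depending only on $s$.

\emph{Step 1: cells.} Write $\tW+z=U+V$, where $U$ and $V-z$ are independent blocks with matrices $B$ and $B'$. The shift does not affect Lemma \ref{transfer}. Choose $\chi\ge0$ as in that lemma so that $\sum_{x\in\rho\Z^d}\chi_x=1$. We have to sum
\[
E_{x,y}=\E[\chi_x(U)\chi_y(V)h(g(U+V))],\qquad x,y\in\rho\Z^d.
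\]
By Markov's inequality, the terms with $\max(|x|,|y|)>K^\eta$ contribute at most $C_\eta K^{-s-1}$. For the remaining terms, each fixed derivative of $g$ is $\lessapprox1$ in the relevant region. Also $|E_{x,y}|\lesssim\rho^{2d}$ by \eqref{local}, and each value of $w=x+y$ occurs $\lessapprox\rho^{-d}$ times.

If $\sigma_m(w)<\sigma$, then $\sigma_m\lessapprox\sigma$ on the cube of side $\rho$ centred at $w$, since $\rho\le\sigma$. By the integral condition there are $\lessapprox\sigma^\beta\rho^{-d}$ such $w$, and they contribute $\lessapprox\sigma^\beta$. Call the pairs $(x,y)$ that are left good.

\emph{Step 2: slabs.} Let $\mathcal J=\{t:T/4\le|t|\le4T\}$. If $\mu$ is a finite positive measure carried by an interval of length $a\ge\rho^2$, then
\begin{equation}\label{plancherel}
\Big|\int h\dd\mu\Big|\lesssim\Big(a\int_{\mathcal J}|\hat\mu(t)|^2\dd t\Big)^{1/2}+\rho^{4s+4}\mu(\R).
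\end{equation}
To see this, multiply $h$ by a smooth bump at scale $a$ that equals one on the interval. Removing the frequencies above $T/4$ from the bump changes it uniformly by $O((Ta)^{-4s-4})$, and $Ta\ge1/\rho$. The remaining product has spectrum in $\mathcal J$ and squared $L^2$ norm $O(a)$. Now use Plancherel's theorem.

Fix a good pair, and put $v=\nabla g(x+y)$ and $A=\nabla^2g(x+y)$. The support of $\chi_x$ meets $\lessapprox1/\rho$ of the slabs $S_l=\{u:l\rho^2\le v\cdot u<(l+1)\rho^2\}$, $l\in\Z$. For fixed $V\in\operatorname{supp}\chi_y$, the values $g(u+V)$ with $u\in S_l\cap\operatorname{supp}\chi_x$ lie in an interval of length $\lessapprox\rho^2$. Apply \eqref{plancherel} for each $l$ and $V$, and then the Cauchy--Schwarz inequality in $(l,V)$. The last term of \eqref{plancherel} contributes $O(K^{-s-1})$ in total over all cells. Apart from this, $|E_{x,y}|\lessapprox Q_{x,y}^{1/2}$, where
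\[
Q_{x,y}=\rho^{d+1}\int_{\mathcal J}\sum_l\E_V\Big[\chi_y(V)\big|\E_U\chi_x(U)\mathbf 1_{S_l}(U)\e^{\ii tg(U+V)}\big|^2\Big]\dd t.
\]
Subscripts indicate the variables being integrated. Expanding the square gives
\[
Q_{x,y}\le\rho^{d+1}\int_{\mathcal J}\E\Big[\chi_x(U)\chi_x(U')\mathbf 1(|v\cdot\tilde U|\le\rho^2)\big|\E_V\chi_y(V)\e^{\ii t\{g(U+V)-g(U'+V)\}}\big|\Big]\dd t.
\]

\emph{Step 3: reduction to Lemma \ref{slab}.} Write the last phase as $tA\tilde U\cdot V+\psi((V-y)/\rho)$. Since $U,U'=x+O(\rho)$, all derivatives of $\psi$ of orders $1,\dots,5d$ on $[-1,1]^d$ are $\lessapprox T\rho^3=1$. Apply \eqref{local} to $V$ with the function $\chi\e^{\ii\psi}$. With $\tau=t/(2\pi N^2)$, the modulus of the inner expectation is
\[
\lessapprox\rho^d\,\E_{B'}\br{L\tn{N\tau B'^TA\tilde U}}^{-3d}.
\]
Next apply \eqref{tolattice}. As $\rho N^2=L^2/\rho$, and $t\in\mathcal J$ implies $1/(30K)\le|\tau|\le1/K$, we get
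\[
Q_{x,y}\lessapprox\frac{\rho^{4d}}{\rho L^{d-2}}\,\E_{B,B'}\int_{1/(30K)}^{1/K}\cN_{L,\rho}(\tau B'^TAB,B^Tv)\dd\tau.
\]
By Lemma \ref{geom}(iii), $B'^TAB$ has an $m\times m$ submatrix $A_0$ with $\|A_0\|,\|A_0^{-1}\|\le\Gamma$, where $\Gamma\lessapprox\sigma^{-m}$. Let $v_0(x+y)$ be the corresponding part of $B^Tv$. Lemmas \ref{geom}(iii) and \ref{slab}, together with \eqref{param}, give
\begin{equation}\label{cell}
Q_{x,y}\lessapprox\rho^{4d}\sigma^{-C_s}K^{-2s-1/2}\,\E_{B,B'}F(v_0(x+y)).
\end{equation}

\emph{Step 4: averaging over the gradient.} Fix $B$ and $B'$. We claim that
\begin{equation}\label{average}
\rho^d\sum_wF(v_0(w))\lessapprox\Gamma^2,
\end{equation}
where $w$ runs over the distinct sums $x+y$ of good pairs. It is enough to consider those $w$ for which $A_0$ occupies a given set of rows and columns. The vector $k=0$ in the definition of $F$ contributes $\lessapprox1$.

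Let $0<|k|\le\rho^{-1/m}$. Extend $k$ by zeros outside the chosen columns, and put $\phi(w)=\nabla g(w)\cdot Bk/|k|$. Then $k$ is counted by $F(v_0(w))$ exactly when $|\phi(w)|\le\delta$, where $\delta=\rho^{1-1/m}/|k|\ge\rho$. At each $w$ under consideration, $|B'^T\nabla\phi(w)|\ge1/\Gamma$, so $|\partial_i\phi(w)|\ge c/\Gamma$ for some $i$.

There are $\lessapprox\rho^{1-d}$ relevant grid lines in direction $i$. Cut the relevant part of each into $\lessapprox\Gamma$ intervals on which $\partial_i\phi$ varies by at most $c/(2\Gamma)$. On an interval containing such a $w$, the function $\phi$ is monotone with slope at least $c/(2\Gamma)$ in modulus. That interval thus contains $O(\Gamma\delta/\rho)$ grid points with $|\phi|\le\delta$. So $k$ contributes $\lessapprox\Gamma^2\delta$ to \eqref{average}. The claim follows because
\[
\sum_{k\in\Z^m,\ 0<|k|\le\rho^{-1/m}}\rho^{1-1/m}/|k|\lesssim1.
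\]

There are $\lessapprox\rho^{-2d}$ good pairs. By \eqref{cell}, \eqref{average} and the Cauchy--Schwarz inequality, the sum of $Q_{x,y}^{1/2}$ over them is $\lessapprox\sigma^{-C_s}K^{-s-1/4}$. Altogether,
\[
|\E h(g(\tW+z))|\lessapprox K^{-s-1}+\sigma^\beta+\sigma^{-C_s}K^{-s-1/4}.
\]
Take $\nu=1/(16C_s)$ and $\beta_s=(s+1)/\nu$, and finally take $\eta$ small.
\end{proof}

\subsection{Approximation theorems}

We can now prove the three upper bounds, all under Assumption \ref{ass}. In each proof we take $h\in\mathcal H_s$ with $h(0)=0$. By Lemma \ref{edgeworth}, it is enough to bound $\Delta(h\circ g)$.

\begin{theorem}\label{general}
Suppose that $g\in C^{s-1}(\R^d)$ has locally Lipschitz derivatives of order $s-1$, and that its derivatives of order at most $s$ have polynomial growth. Then
\[
d_s(g(\bW),g(\bZ))\le C(\varepsilon^{q-2}+\varepsilon^s).
\]
\end{theorem}

\begin{proof}
The function $z\mapsto h(g(w+\varepsilon z))$ differs from its Taylor polynomial of degree $s-1$ by $O(\varepsilon^s\br w^C\br z^C)$. The vanishing moments of $\kappa$ give $|\Delta(h\circ g)|\lesssim\varepsilon^s$.
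\end{proof}

\begin{theorem}\label{curved}
Suppose that $g\in\mathcal R(6s+6,\beta_s)$, with $\beta_s$ as in Lemma \ref{key}. Then
\[
d_s(g(\bW),g(\bZ))\le C(\varepsilon^{q-2}+\varepsilon^{2s}).
\]
In particular, if $g\in\mathcal R(12,\beta_1)$ is even, then, with only the first two moments matching,
\[
d_{\mathrm W}(g(\bW),g(\bZ))\le C\sum_{i=1}^n\E\big(|\xi_i|^4+|\xi_i|^{\max(4,\gamma)}\big).
\]
\end{theorem}

\begin{proof}
Take a Schwartz function $k$ on $\R$ such that $\hat k=1$ on $[-1,1]$ and $\hat k$ is supported in $[-2,2]$. Put $h_{\le T}=h*Tk(T\cdot)$ and $h_T=h_{\le T}-h_{\le T/2}$. Then $\hat h_T$ is supported in $T/2\le|t|\le2T$, and
\[
\|h-h_{\le T}\|_\infty+\|h_T\|_\infty\lesssim T^{-s},\qquad\|h_{\le T}^{(j)}\|_\infty\le C_jT^{j-1}\quad(j\ge1).
\]
Let $T$ run over the numbers $2^{-i}N^2$, $i\ge0$, that are at least $N^{1-\eta_s}$. Let $T_0$ be half the smallest of them. Then
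\[
h=h_{\le T_0}+\sum_Th_T+(h-h_{\le N^2}).
\]
The last term is uniformly $O(\varepsilon^{2s})$. For the first, \eqref{taylor} with $D\ge2s/\eta_s$ gives $|\Delta(h_{\le T_0}\circ g)|\lesssim(\varepsilon T_0)^D\le\varepsilon^{2s}$. For the others, Lemma \ref{key} gives
\[
\sum_T|\Delta(h_T\circ g)|\lesssim\sum_TT^{-s}\Big\{\Big(\frac T{N^2}\Big)^{s+1/8}+\int_{|z|>N}|\kappa(z)|\dd z\Big\}\lesssim\varepsilon^{2s}.
\]
The final assertion is the case $s=1$, $p=2$, $q=4$.
\end{proof}

For quadratic functions we can treat every rank. Define
\[
r_{m,s}(\varepsilon)=\begin{cases}\varepsilon^{s+(m-1)/2},&1\le m\le2s,\\ \varepsilon^{2s}\sqrt{\log(2/\varepsilon)},&m=2s+1,\\ \varepsilon^{2s},&m\ge2s+2.\end{cases}
\]

\begin{theorem}\label{quadratic}
Let $g$ be a polynomial of degree two whose Hessian has rank $m$ and any signature. Then
\[
d_s(g(\bW),g(\bZ))\le C\big(\varepsilon^{q-2}+r_{m,s}(\varepsilon)\big).
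\]
\end{theorem}

\begin{proof}
The case $m=1$ is covered by Theorem \ref{general}, so let $m\ge2$. Put $A=\nabla^2g$ and $D=m+s$, and split $\tW$ into $D+6$ blocks. Let $U,V$ be two of them, with matrices $B,B'$, and let $\tau=t/(2\pi N^2)$. The Cauchy--Schwarz inequality and Lemma \ref{transfer}, with $\rho=1$ and $\chi\equiv1$, give
\[
|\E\e^{\ii tg(U+V+z)}|^2\le\E\big|\E_V\e^{\ii tA\tilde U\cdot V}\big|\lesssim N^{-d}\,\E\,\cN_{N,1}(\tau B'^TAB,0)\lesssim N^{-m}\,\E\,\cN_{N,1}(\tau A_0,0),
\]
uniformly in $z\in\R^d$. Here $A_0$ is the random $m\times m$ matrix supplied by Lemma \ref{geom}(iii), and $\|A_0\|,\|A_0^{-1}\|\le C$. Let $\Theta(t)$ be the sum of the right-hand side over all pairs of blocks.

Let $P$ be a polynomial of degree at most $D+4$ with coefficients bounded by one. Expand $P(\tW)$ in the coordinates of the blocks. Each monomial omits at least two blocks, and conditioning on all the others gives
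\[
|\E P(\tW)\e^{\ii tg(\tW+z)}|^2\lesssim\Theta(t).
\]
Put $H_t=(1+g^2)\e^{\ii tg}$. Its derivatives of order $D$ are $\br t^D\e^{\ii tg}$ times polynomials of degree at most $D+4$ with bounded coefficients. Using both the definition of $\Delta$ and \eqref{taylor}, we obtain
\[
|\Delta(H_t)|^2\lesssim\min(1,\br t/N)^{2D}\,\Theta(t).
\]
Apply the three parts of Lemma \ref{ball} on $|\tau|\le1/N$, on $1/N\le|\tau|\le1$ and on $|\tau|\ge1$, respectively. With $J$ running over powers of two, this gives
\[
\int\frac{|\Delta(H_t)|^2}{\br t^{2s}}\dd t\lesssim N^{1-m-2s}\Big(1+\sum_{1\le J\le N}J^{\mu-1-2s}\Big)+N^{\mu-m-4s}\lesssim r_{m,s}(\varepsilon)^2.
\]
Let $h_*(x)=h(x)/(1+x^2)$, and let $\|\cdot\|_{H^s}$ denote the $L^2$ Sobolev norm. By Fourier inversion and the Cauchy--Schwarz inequality,
\begin{equation}\label{sobolev}
|\Delta(h\circ g)|\lesssim r_{m,s}(\varepsilon)\|h_*\|_{H^s}.
\end{equation}
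This holds whenever the norm is finite. For $h\in\mathcal H_s$ with $h(0)=0$, the norm is bounded.
\end{proof}

\begin{remark}
Let $p$ and $g$ be even, and let $d\ge2$. In \cite{gaunt}, the rate $n^{-p/2}$ requires $s=p+2$. Theorem \ref{general} gives it with $s=p$. Theorem \ref{curved} gives it with $s=p/2$, as does Theorem \ref{quadratic} when $m\ge p+2$. The moment assumption is also weaker than in \cite{gaunt}. If the dominating polynomial there has degree $r$, then we may take $\gamma\le r+1$, so moments of order $\max(q,r+1)$ replace those of order $q+r$.
\end{remark}

The first term in each theorem is the rate shown to be optimal in \cite{gaunt}. We now show that the second terms cannot be improved, however many moments match.

For every $p$ there is a bounded random variable $X$ whose first $p$ moments are those of $N(0,1)$ and which takes values in a lattice $\lambda\Z$ with maximal span $\lambda$. Indeed, the normal moment vector is interior to the convex hull of finitely many points $(x,\dots,x^p)$. We may move these values of $x$ into a fine lattice $\lambda\Z$, adjoin $0$ and $\lambda$, and use strictly positive weights.

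\begin{proposition}\label{lower}
Let $X$ be as above, with $p\ge2s+1$. Let $\bW\in\R^m$ have independent components, each a standardised sum of $n$ independent copies of $X$. Then, for all large $n$,
\[
d_s(|\bW|^2,|\bZ|^2)\asymp r_{m,s}(n^{-1/2}),
\]
with constants depending on $m$, $s$ and the law of $X$.
\end{proposition}

\begin{proof}
The upper bound is Theorem \ref{quadratic} with $q=p+1$. For lower bounds we may use complex test functions.

Let $T=2\pi n/\lambda^2$. Then $\cos(T|\bW|^2)=1$, whereas $\E\cos(T|\bZ|^2)\to0$. The test function $T^{-s}\cos Tx$ thus gives $d_s\gtrsim n^{-s}$. It remains to treat $m\le2s+1$.

Put $\omega=2\pi\sqrt n/\lambda$, and let $\phi$ be the density of $\bZ$. The local limit expansion \cite[Chapter VII, Theorem 13]{petrov}, applied to each component, gives
\[
\mathbb P(\bW=w)=(2\pi/\omega)^m\big(\phi(w)+O(\omega^{1-p})\big)\quad\text{uniformly in }w\in(2\pi/\omega)\Z^m.
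\]
Note that $p-1\ge(m+1)/2$. Fix a non-zero smooth $\chi\ge0$ supported in $(1,2)$. For integers $l\ge1$ put $G_l(w)=\chi(|w|)\e^{\ii\omega\sqrt l|w|}$, and let $a_l$ count the $j\in\Z^m$ with $|j|^2=l$. We claim that, for a constant $c_0\ne0$,
\begin{align}
\E G_l(\bW)-\E G_l(\bZ)&=\sum_{j\ne0}\int G_l(w)\phi(w)\e^{\ii\omega j\cdot w}\dd w+O(\omega^{-(m+1)/2})\notag\\
&=c_0a_l(\omega\sqrt l)^{-(m-1)/2}+O\big((l/\omega)^{(m+1)/2}\big).\label{resonance}
\end{align}
The first line is Poisson summation. The terms with $|j|>2\sqrt l$ sum to $O(\omega^{-m-1})$, by integration by parts. For the others use polar coordinates and
\[
\int_{S^{m-1}}\e^{\ii R\theta_1}\dd\theta=\sum_\pm c_\pm R^{-(m-1)/2}\e^{\pm\ii R}+O(R^{-(m+1)/2}),\qquad c_\pm\ne0.
\]
The radial oscillation cancels only for the minus sign with $|j|^2=l$, and these terms give the main term. In every other case $|\sqrt l\pm|j||\ge1/(3\sqrt l)$, and one integration by parts gives $O(\sqrt l\,\omega^{-(m+1)/2})$. There are $O(l^{m/2})$ such terms, which proves \eqref{resonance}.

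The functions $h_l(x)=(\omega\sqrt l)^{-s}\chi(\sqrt x)\e^{\ii\omega\sqrt{lx}}$, extended by zero outside $(1,4)$, have uniformly bounded derivatives up to order $s$. Taking $l=1$ gives $d_s\gtrsim\omega^{-s-(m-1)/2}$. This settles the case $m\le2s$.

Finally let $m=2s+1$. Put $M=n^c$ for a small $c>0$, and $h=\sum_{l\le M}l^{-1/2}h_l$. By \eqref{resonance},
\begin{equation}\label{logsum}
|\E h(|\bW|^2)-\E h(|\bZ|^2)|\gtrsim n^{-s}\sum_{0<|j|^2\le M}|j|^{-m}\gtrsim n^{-s}\log n.
\end{equation}
The function $\psi=h^{(s)}$ is supported in $[1,4]$, and $|\psi(x)|\lesssim1+|\sum_{l\le M}l^{-1/2}\e^{\ii\omega\sqrt{lx}}|$.

We show that $\|\psi\|_4^4\lesssim\log^2n$. Expand the fourth power of the sum, and put $\theta=\sqrt{l_1}+\sqrt{l_2}-\sqrt{l_3}-\sqrt{l_4}$. This is an algebraic integer with at most $16$ conjugates, each of modulus at most $4\sqrt M$. So $\theta\ne0$ implies $|\theta|\ge(4\sqrt M)^{-15}$, and such terms contribute $O(M^{10}/\omega)=O(1)$. If $\theta=0$, the linear independence of square roots of squarefree integers leaves two cases. The terms with $\{l_1,l_2\}=\{l_3,l_4\}$ contribute $O(\log^2n)$. Otherwise $l_i=ub_i^2$ for a common $u$, with $b_1+b_2=b_3+b_4=b$. These terms contribute at most $C\sum_uu^{-2}\sum_{b\ge2}(b^{-1}\log b)^2<\infty$.

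For a large constant $\Lambda$, let $\psi_1=\psi\mathbf 1(|\psi|\le\Lambda\sqrt{\log n})$ and $\psi_2=\psi-\psi_1$. The fourth moment bound gives $\|\psi_2\|_2\lesssim\Lambda^{-1}\sqrt{\log n}$. Let $f_i$ be the $s$-fold primitive of $\psi_i$ that vanishes on $[4,\infty)$, cut off smoothly on $[-1,0]$. Then $h=f_1+f_2$ on $[0,\infty)$. The first $s$ derivatives of $f_1$ are $O(\Lambda\sqrt{\log n})$, and $\|f_2\|_\infty+\|f_2\|_{H^s}\lesssim\|\psi_2\|_2$. Apply the definition of $d_s$ to $f_1$, and Lemma \ref{edgeworth} and \eqref{sobolev} to $f_2$. With \eqref{logsum} this yields
\[
n^{-s}\log n\lesssim\Lambda\sqrt{\log n}\;d_s(|\bW|^2,|\bZ|^2)+\Lambda^{-1}n^{-s}\log n.
\]
Taking $\Lambda$ large completes the proof.
\end{proof}

\begin{remark}
The case $m=1$ shows that Theorem \ref{general} is sharp, and that no Wasserstein rate better than $n^{-1/2}$ holds for all even $g$. Large $m$ shows that the rate in Theorem \ref{curved} is sharp. The case $m=2s+1$ shows that the rank in that theorem cannot be lowered below $2s+2$. Thus the least rank that guarantees the Wasserstein rate $n^{-1}$ is exactly $4$ for quadratic forms, and lies between $4$ and $12$ for general even $g$. We leave its value in the latter case open.
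\end{remark}

\subsection{Examples}

We take $p=2$ and $q=4$ throughout, so that nothing is assumed about the values of the third moments.

\subsubsection{Chi-square approximation and Pearson's statistic}

Pearson's statistic $\chi^2$ for $n$ trials and $k$ cells with fixed positive probabilities equals $|\bW|^2$, where $\bW$ is a standardised sum of bounded i.i.d.\ vectors in $\R^{k-1}$. Theorem \ref{quadratic} gives
\[
d_{\mathrm W}(\chi^2,\chi^2_{(k-1)})\lesssim\begin{cases}n^{-3/4},&k=3,\\ n^{-1}\sqrt{\log n},&k=4,\\ n^{-1},&k\ge5,\end{cases}
\]
for $n\ge2$, with constants depending on the cell probabilities. The $n^{-1}$ bound of \cite{gpr} has explicit constants but requires smooth test functions. The Kolmogorov bound of \cite{gz} requires $k\ge6$.

\subsubsection{Convex functions and sums of Hermite polynomials}

Let $d\ge12$, and let $g$ be smooth, even and uniformly convex, with derivatives of polynomial growth. An example is $g(w)=|w|^2+\sum_jw_j^4$. For i.i.d.\ summands with a finite moment of order $\max(4,\gamma)$, Theorem \ref{curved} gives $d_{\mathrm W}(g(\bW),g(\bZ))=O(n^{-1})$.

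The Hessian may also vanish at some points. Let $g(w)=\sum_{j=1}^dH_{2k}(w_j)$, where $H_{2k}$ is the Hermite polynomial of degree $2k\ge4$. The zeros of $H_{2k}''$ are simple. Hence $\sigma_{12}(w)\le\delta$ forces $d-11$ coordinates of $w$ to lie within $O(\delta)$ of these zeros. So $g\in\mathcal R(12,\beta_1)$ when $d>11+\beta_1$. The Wasserstein rate $n^{-1}$ then holds as soon as the summands have a finite moment of order $2k$.

\subsubsection{Binary sequence comparison}

For two independent i.i.d.\ binary sequences of length $n$ and words of length one, the $D_2^*$ statistic equals $W_1W_2$, where $W_1$ and $W_2$ are independent standardised binomial variables \cite{gaunt}. Its limit is the variance-gamma variable $Z_1Z_2$. For general letter probabilities, \cite{gaunt} gives the rate $n^{-1}$ in $d_4$. Theorem \ref{quadratic} with $m=2$ gives
\[
d_2(D_2^*,Z_1Z_2)=O(n^{-1}),\qquad d_{\mathrm W}(D_2^*,Z_1Z_2)=O(n^{-3/4}).
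\]

\end{document}
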